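\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathsf V}
\newcommand{\Rp}{\mathscr R_p}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}

\title{Almost periodic partitions and\\ invariance of $p$-th variation}
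\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A continuous path is $p$-rough, in the sense of Cont, if its $p$-th power sums converge uniformly over fine shifted uniform grids. Such a path is known to keep its $p$-th variation along small perturbations of these grids. We determine how far this invariance extends. For every $p>1$ and $p<q\le\infty$, we characterize the partition sequences along which all $p$-rough paths in the Besov space $B^{1/p}_{q,\infty}$ have their intrinsic $p$-th variation. For H\"older paths, and for balanced partitions, the criterion depends on neither $p$ nor $q$: cell lengths may vary only on macroscopic scales, and the phase of the partition must be almost periodic. The characterization fails at $q=p$.

For an arbitrary $p$-rough path, we replace the known sufficient condition on perturbations of uniform grids by a necessary and sufficient one. It follows that Brownian and fractional Brownian paths tolerate displacements that are $o(\text{mesh})$, and that this rate is optimal. We also show that no nontrivial $C^2$ change of time preserves $p$-roughness.
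\end{abstract}
MSC Classification: 60H05, 26A45, 42A75, 60G17, 60G22

\tableofcontents

\section{Introduction}

The pathwise It\^o formula of F\"ollmer \cite{Follmer} and its higher-order version \cite{CP} are built on the limit
\[
[x]^p_\pi(t)=\lim_{n\to\infty}\sum_k|x(t^n_{k+1}\wedge t)-x(t^n_k\wedge t)|^p
\]
along a sequence $\pi$ of partitions chosen in advance. Another choice may change the limit or destroy it \cite{DOS}. One would like a single property of $x$ that fixes the limit along as many sequences as possible.

Cont \cite{Cont} proposed such a property. A path is \emph{$p$-rough} if the sums converge to one nonzero limit $[x]^p$, uniformly over all shifted uniform grids as their mesh tends to zero. Brownian and fractional Brownian paths have this property. His invariance theorem \cite[Theorem~5.5]{Cont} states that $[x]^p_\pi=[x]^p$ if $\pi_n$ is obtained by moving the $N_n$ points of a uniform grid by at most $\delta_n$, where
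\begin{equation}\label{eq:cont}
N_n\,\omega_x(\delta_n)^p\longrightarrow0
\end{equation}
and $\omega_x$ is the modulus of continuity of $x$. This leaves open whether \eqref{eq:cont} is needed, and whether $p$-roughness controls partitions that are far from every uniform grid.

Related results answer different questions. The invariance criteria of Cont and Das \cite{ContDas} and of Das, Kwossek and Pr\"omel \cite{DKP} are conditions on a path relative to a prescribed partition sequence. Das and Schied \cite{DS} prove invariance of quadratic variation for a random Takagi--Landsberg bridge along any fixed refining sequence, outside a null set that may depend on the sequence. Das and Esser \cite{DE} treat boundedness of the sums and invariance of the critical exponent, rather than the value of the limit. As far as we know, \eqref{eq:cont} is the most general condition so far under which $p$-roughness has been shown to give invariance.

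\subsection{Overview}

We describe a partition $\pi_n$ by two functions of time: the length $h_n(s)$ of the cell containing $s$, and the phase $u_n(s)$, which turns once around the unit circle in each cell. Three conditions on these functions appear (Definition~\ref{def:conditions}).
\begin{itemize}[leftmargin=3em]
\item[(M)] The ratio $h_n(\cdot+\tau_n)/h_n$ tends to $1$ in measure whenever $\tau_n\to0$.
\item[(P)] Up to an arbitrarily small error, the Fourier mass of $u_n$ sits on a bounded number of frequencies, which may depend on $n$.
\item[(S$_q$)] The cell lengths are not spread over too many dyadic scales. This is automatic for balanced partitions and is not required when $q=\infty$.
\end{itemize}
Our main result, Theorem~\ref{thm:main}, is that for every $p>1$, every $q\in(p,\infty]$ and every sequence $\pi$ with vanishing mesh,
\[
\boxed{\quad [x]^p_\pi=[x]^p\ \text{ for all $p$-rough }x\in B^{1/p}_{q,\infty}
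\quad\Longleftrightarrow\quad \text{(M), (P) and (S$_q$).}\quad}
\]
Every $p$-rough path lies in $B^{1/p}_{p,\infty}$ \cite[Lemma~3.2]{Cont}, so we ask only for slightly more integrability. Fractional Brownian paths satisfy the assumption for all finite $q$, and $q=\infty$ is the H\"older class $C^{1/p}$.

The sequences in this class need not be close to uniform grids. For instance, define $t^n_k$ by $nt^n_k+R_n\sin(2\pi m_nt^n_k)=k$, with $R_nm_n=o(n)$. Then invariance holds exactly when the amplitudes $R_n$ are bounded (Example~\ref{ex:modulated}).

Sufficiency rests on the observation that $p$-roughness annihilates the Fourier coefficients of $s\mapsto|x(s+h)-x(s)|^p/h$ at the nonzero multiples of $1/h$. For necessity we show that it implies essentially nothing else. We construct H\"older paths whose energy, as a function of position and scale, follows a prescribed profile (Proposition~\ref{prop:pulses}).

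Theorem~\ref{thm:tolerance} needs no regularity assumption. In the setting of \cite[Theorem~5.5]{Cont}, it replaces \eqref{eq:cont} by a condition that is necessary and sufficient for each $p$-rough path. For fractional Brownian motion it removes the logarithmic factors in \cite[Corollaries~6.3 and~6.6]{Cont} and gives the optimal rate.

We do not characterize the sequences that work for \emph{all} $p$-rough paths, which is the endpoint $q=p$. Proposition~\ref{prop:endpoint} shows that the answer there is different and depends on arithmetic: an arbitrarily small displacement of any partition sequence can destroy invariance.

\subsection{Outline}
Section~\ref{sec:geometry} defines the three conditions. Section~\ref{sec:sufficiency} proves that they suffice. Section~\ref{sec:construction} builds the paths that show they are necessary. Section~\ref{sec:criteria} contains the invariance theorems and the endpoint counterexample. Section~\ref{sec:examples} gives examples and applications.

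\section{$p$-th variation and the geometry of partitions}\label{sec:geometry}

\subsection{Paths and partition sequences}
Fix $p>1$. We work on $[0,1]$ and extend paths by constants outside it. We write $\e(s)=\exp(2\pi is)$ and $\Lambda(s)=(1-|s|)_+$. For a partition $\lambda=\{0=t_0<\dots<t_N=1\}$, let
\[
\V^p_\lambda(x;t)=\sum_{k<N}|x(t_{k+1}\wedge t)-x(t_k\wedge t)|^p,\qquad \V^p_\lambda(x)=\V^p_\lambda(x;1).
\]
The $p$-th root of this sum is a seminorm in $x$. Throughout, $\pi=(\pi_n)$ is a sequence of partitions with points $t^n_k$, with $N_n$ cells, and with mesh $|\pi_n|\to0$. If $\V^p_{\pi_n}(x;t)$ converges for each $t$ to a continuous function of $t$, the limit is denoted by $[x]^p_\pi$, and the convergence is uniform \cite[Lemma~1.3]{CP}.

For $0\le a<\ell\le1$, let $\Pi(\ell,a)=\{0,1\}\cup((a+\ell\Z)\cap(0,1))$.

\begin{definition}[{\cite[Definition~3.1]{Cont}}]
A continuous path $x$ is \emph{$p$-rough}, written $x\in\Rp$, if there is a continuous nondecreasing function $[x]^p$ with $[x]^p(1)>[x]^p(0)=0$ such that
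\[
\lim_{\ell\downarrow0}\ \sup_{0\le a<\ell}\ \sup_{t\in[0,1]}\bigl|\V^p_{\Pi(\ell,a)}(x;t)-[x]^p(t)\bigr|=0.
\]
\end{definition}

We call $x\in\Rp$ \emph{invariant along $\pi$} if $[x]^p_\pi$ exists and equals $[x]^p$. Let $\B_q$ be the space of continuous paths in $B^{1/p}_{q,\infty}$, that is, those with
\[
\sup_{0<h<1}h^{-1/p}\|x(\cdot+h)-x\|_{L^q(0,1-h)}<\infty.
\]
These spaces decrease with $q$, and $\B_\infty=C^{1/p}$. For $q>p$ we put
\[
\gamma=1-\frac pq>0,\qquad \sigma=\frac1p-\frac1q>0.
\]

\subsection{Almost periodic partition sequences}
For $s\in[t^n_k,t^n_{k+1})$ set
\[
h_n(s)=t^n_{k+1}-t^n_k,\qquad u_n(s)=\e\Bigl(\frac{s-t^n_k}{h_n(s)}\Bigr),
\]
and extend both functions with period $1$. Let $\hat u_n(j)=\int_0^1u_n(s)\e(-js)\,ds$. Let $\D_j=(2^{-j-1},2^{-j}]$, and let $m_{n,j}$ be the total length of the cells of $\pi_n$ whose length lies in $\D_j$.

\begin{definition}\label{def:conditions}
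The \emph{mesh}, \emph{phase} and \emph{scale} conditions are
\begin{gather}
D_n(\tau_n):=\int_0^1 1\wedge\Bigl|\log\frac{h_n(s+\tau_n)}{h_n(s)}\Bigr|\,ds\longrightarrow0\quad\text{for every sequence }\tau_n\to0,\tag{M}\\
\lim_{\eta\downarrow0}\ \sup_n\sum_{j:\,|\hat u_n(j)|\le\eta}|\hat u_n(j)|^2=0,\tag{P}\\
\lim_{\eta\downarrow0}\ \sup_n\sum_{j\ge0}(\eta\wedge m_{n,j})^{1-p/q}=0\qquad(p<q<\infty).\tag{S$_q$}
\end{gather}
By convention (S$_\infty$) always holds. We call $\pi$ \emph{almost periodic} if it satisfies (M) and (P).
\end{definition}

Condition (S$_q$) holds if the number of nonzero $m_{n,j}$ is bounded in $n$. In particular it holds for balanced sequences, those with $\sup_n|\pi_n|/\min h_n<\infty$.

For a trigonometric polynomial $P=\sum_ja_j\e(j\,\cdot)$, write $\|P\|_A=\sum_j|a_j|$. This norm is submultiplicative. The next lemma is an instance of the duality between structured and Fourier-uniform functions, and its proof uses the method described by Gowers \cite{Gowers}.

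\begin{lemma}[Equivalent forms of the phase condition]\label{lem:phase}
For any measurable functions $u_n$ on $[0,1]$ with $|u_n|\le1$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Condition \textup{(P)} holds.
\item For every $\eps>0$ there are $K<\infty$ and trigonometric polynomials $P_n$ with $\|P_n\|_A\le K$ and $\|u_n-P_n\|_1\le\eps$ for all $n$.
\item $\int_0^1u_n\overline{b_n}\to0$ whenever $|b_n|\le1$ and $\sup_j|\hat b_n(j)|\to0$.
\end{enumerate}
In \textup{(b)} one may also require $|P_n|\le2$.
\end{lemma}

\begin{proof}
For the last assertion, choose a polynomial $\Psi(z,\bar z)$ that is within $\eps\wedge1$, on $\{|z|\le K\}$, of the nearest-point projection onto the closed unit disc. Then $\Psi(P_n,\overline{P_n})$ is bounded by $2$, has $A$-norm bounded in $n$, and is within $2\eps$ of $u_n$ in $L^1$.

For (a)$\Rightarrow$(b), keep the Fourier terms with $|\hat u_n(j)|>\eta$. Their $A$-norm is at most $1/\eta$. For (b)$\Rightarrow$(a), take $|P_n|\le2$ and let $v_n$ be the sum of the remaining Fourier terms. Then
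\[
\|v_n\|_2^2=\langle v_n,u_n-P_n\rangle+\langle v_n,P_n\rangle\le\sqrt{3\eps}+\eta K.
\]
For (b)$\Rightarrow$(c), use $|\int u_n\overline{b_n}|\le\eps+K\sup_j|\hat b_n(j)|$.

Suppose (b) fails for some $\eps$. For each integer $K$ there is then $n=n(K)$ such that $u_n$ is at $L^1$-distance more than $\eps$ from the convex set $\{\|P\|_A\le K\}$, and necessarily $n(K)\to\infty$. The Hahn--Banach theorem gives $|b|\le1$ with
\[
1\ge\operatorname{Re}\int u_n\bar b\ge\eps+K\sup_j|\hat b(j)|.
\]
These functions contradict (c).
\end{proof}

\section{From almost periodicity to invariance}\label{sec:sufficiency}

In this section $x\in\Rp\cap\B_q$ with $p<q\le\infty$, and constants may depend on $x,p,q$. Let $\mu$ be the measure with distribution function $[x]^p$, and define the energy density
\[
F(s,h)=\frac{|x(s+h)-x(s)|^p}{h}.
\]

\subsection{Besov estimates for the energy density}
The first estimate is a standard chaining bound.

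\begin{lemma}\label{lem:osc}
For any family of non-overlapping intervals $W$ of length $h$,
\[
\bigl\|(\osc(x;W))_W\bigr\|_{\ell^q}\le Ch^\sigma.
\]
\end{lemma}

\begin{proof}
The case $q=\infty$ is immediate, and so is the case $h>1$. At most two intervals cross $0$ or $1$, and each can be replaced by an interval inside $[0,1]$. So assume that all $W\subset[0,1]$.

Let $W'$ be a dyadic subinterval of $W$ of generation $i$, with halves $W'_\pm$ of length $d=2^{-i-1}h$. Let $\Delta(W')$ be the absolute difference between the means of $x$ on the two halves. By Jensen's inequality,
\[
\Delta(W')^q\le d^{-1}\int_{W'_-}|x(s+d)-x(s)|^q\,ds.
\]
The sum over all $W$ and all $W'$ of generation $i$ is therefore at most $Cd^{q\sigma}$. By continuity, $\osc(x;W)\le\sum_i\max_{W'}\Delta(W')$. Minkowski's inequality and $\sigma>0$ finish the proof.
\end{proof}

Given a step function $H:[0,1]\to(0,1]$, let
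\[
\mathcal N(s)=\{(s',h'):|s'-s|\le H(s),\ H(s)/2\le h'\le2H(s)\},\qquad \Gamma_H(s)=\sup_{\mathcal N(s)}F.
\]
For $0<\eta\le1$, let $\Gamma_{H,\eta}(s)$ be the supremum of $|F(s_1,h_1)-F(s_2,h_2)|$ over pairs of points of $\mathcal N(s)$ with $|s_1-s_2|+|h_1-h_2|\le\eta H(s)$.

\begin{lemma}\label{lem:density}
Let $H_n$ be step functions such that \textup{(S$_q$)} holds with $m_{n,j}=|\{H_n\in\D_j\}|$. Then $(\Gamma_{H_n})$ is bounded in $L^1$ and uniformly integrable, and $\sup_n\|\Gamma_{H_n,\eta}\|_1\le C\eta^\sigma$.
\end{lemma}

\begin{proof}
For $d=2^{-j}$ and $0<\eta\le2$, put
\[
G_\eta(s)=d^{-1/p}\sup\{|x(a)-x(a')|:a,a'\in[s-3d,s+3d],\ |a-a'|\le\eta d\}.
\]
Each such increment is at most the sum of the oscillations of $x$ on two adjacent cells of $\eta d\Z$. Each cell is involved only for $s$ in a set of measure at most $Cd$. Lemma~\ref{lem:osc} thus gives
\[
\|G_\eta\|_q\le Cd^{-1/p}d^{1/q}(\eta d)^\sigma=C\eta^\sigma.
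\]
On $\{H\in\D_j\}$ we have $\Gamma_H\le4G_2^p$ and $\Gamma_{H,\eta}\le C(G_2^{p-1}G_\eta+\eta G_2^p)$. The right-hand sides have $L^{q/p}$ norms at most $C$ and $C\eta^\sigma$. By H\"older's inequality, for any measurable $E$,
\[
\int_E\Gamma_H\le C\sum_j|E\cap\{H\in\D_j\}|^\gamma,\qquad
\|\Gamma_{H,\eta}\|_1\le C\eta^\sigma\sum_j|\{H\in\D_j\}|^\gamma.
\]
If $q=\infty$, then $\gamma=1$ and we are done. Otherwise the first sum is at most $\sum_j(|E|\wedge m_{n,j})^\gamma$. The second is bounded in $n$ by (S$_q$), because at most $1/\eta_0$ of the $m_{n,j}$ exceed any given $\eta_0$.
\end{proof}

\subsection{Harmonics of the energy density}
The case $m=0$ of the next lemma is the phase average used in \cite[Lemma~3.2]{Cont}. It is the only use of $p$-roughness in this section.

\begin{lemma}\label{lem:harmonics}
With $J$ ranging over subintervals of $[0,1]$,
\[
\Omega(\rho):=\sup_{0<h\le\rho}\ \sup_{m\in\Z}\ \sup_J\Bigl|\int_JF(s,h)\,\e(ms/h)\,ds-\one_{\{m=0\}}\mu(J)\Bigr|\longrightarrow0\qquad(\rho\downarrow0).
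\]
\end{lemma}

\begin{proof}
The integral equals
\[
\int_0^1\e(ma)\sum_{k:\,(a+k)h\in J}|x((a+k+1)h)-x((a+k)h)|^p\,da.
\]
Up to $O(\omega_x(h)^p)$, the sum is a difference of two stopped sums along $\Pi(h,ah)$. It therefore equals $\mu(J)+o(1)$, uniformly in $a$ and $J$.
\end{proof}

\subsection{Sufficiency of the three conditions}

\begin{proposition}\label{prop:sufficiency}
If $\pi$ satisfies \textup{(M)}, \textup{(P)} and \textup{(S$_q$)}, then $x$ is invariant along $\pi$.
\end{proposition}

\begin{proof}
Fix $t\in[0,1]$.

\emph{Step 1: expansion in powers of the phase.}
Let $0<\eta<1$, and let $\Phi$ be the $1$-periodic extension of $\eta^{-1}\one_{[0,\eta]}$. Choose a Fej\'er mean $Q$ of $\Phi$ with $\|Q-\Phi\|_{L^1(0,1)}\le\eta$. Note that $\hat Q(0)=1$. For a cell $I=[a,a+h]$ of $\pi_n$,
\[
|x(a+h)-x(a)|^p=\int_IF(a,h)\,\Phi\Bigl(\frac{s-a}h\Bigr)ds.
\]
Replacing $F(a,h)$ by $F(s,h)$ costs at most $h\inf_I\Gamma_{h_n,\eta}$. Replacing $\Phi$ by $Q$ then costs at most $\eta h\inf_I\Gamma_{h_n}$. The cell containing $t$ is negligible, by continuity of $x$ and uniform integrability. Lemma~\ref{lem:density} gives
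\[
\limsup_n\Bigl|\V^p_{\pi_n}(x;t)-\sum_m\hat Q(m)\int_0^tF(s,h_n(s))u_n(s)^m\,ds\Bigr|\le C\eta^\sigma.
\]
It is therefore enough to prove, for each fixed $m\in\Z$, that
\begin{equation}\label{eq:goal}
\int_0^tF(s,h_n(s))u_n(s)^m\,ds\longrightarrow\one_{\{m=0\}}[x]^p(t).
\end{equation}

\emph{Step 2: freezing the cell length.}
Choose integers $R_n\to\infty$ so slowly that
\begin{equation}\label{eq:slow}
R_n\bigl(|\pi_n|+\Omega(2|\pi_n|)\bigr)\longrightarrow0,
\end{equation}
and split $[0,1]$ into $R_n$ equal intervals $J_i$. By (M),
\[
R_n\sum_i\int_{J_i}\int_{J_i}1\wedge\Bigl|\log\frac{h_n(s)}{h_n(s')}\Bigr|\,ds\,ds'\le2\sup_{|\tau|\le1/R_n}D_n(\tau)\longrightarrow0.
\]
Choosing a suitable $s'$ in each $J_i$, we get a function $\ell_n\le|\pi_n|$, constant on each $J_i$, such that $h_n/\ell_n\to1$ in measure.

If $h_n/\ell_n\in[1/2,2]$ holds on less than half of $J_i$, reset $\ell_n$ to $|\pi_n|$ on $J_i$. This affects a set whose measure tends to zero. Now
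\[
|\{\ell_n\in\D_j\}|\le2(m_{n,j-1}+m_{n,j}+m_{n,j+1})
\]
for all $j$ but one, so Lemma~\ref{lem:density} applies to $(\ell_n)$ as well as to $(h_n)$.

Put $f_n(s)=F(s,\ell_n(s))$. Where $|h_n/\ell_n-1|\le\eta\le1/2$, we have $|F(s,h_n(s))-f_n(s)|\le\Gamma_{\ell_n,\eta}(s)$. The complementary set is negligible by uniform integrability. Hence $\|F(\cdot,h_n)-f_n\|_1\to0$, and we may use $f_n$ in \eqref{eq:goal}. For $m=0$, the claim follows by applying Lemma~\ref{lem:harmonics} on each $J_i\cap[0,t]$ and using \eqref{eq:slow}.

\emph{Step 3: the phase advances at the frozen rate.}
For fixed $y\ge0$, let $T_ys=s+y\ell_n(s)$. For large $n$, this map translates each $J_i$ by less than its length. So $\int_0^1g\circ T_y\le2\int_0^1g$ for every $1$-periodic $g\ge0$. We claim that
\begin{equation}\label{eq:advance}
\|u_n\circ T_y-\e(y)u_n\|_1\longrightarrow0.
\end{equation}
Choose $\eta_n\to0$ with $|\{|\ell_n/h_n-1|>\eta_n\}|\to0$. Let $U_n$ be the union of the cells that lie in a single $J_i$ and on which $|\ell_n/h_n-1|\le\eta_n$. Then $|U_n|\to1$ by \eqref{eq:slow}.

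Put $\theta_n(s)=\int_0^s\one_{U_n}/h_n$. Each cell contributes $0$ or $1$ to this integral, so $u_n=\e(\theta_n)$ on $U_n$. Moreover $g_n=|\ell_n\theta_n'-1|$ tends to zero in $L^1$. If $s$ and $T_ys$ lie in the same $J_i$, then
\[
|\theta_n(T_ys)-\theta_n(s)-y|\le\int_0^yg_n(T_rs)\,dr,
\]
and the integral of the right side over these $s$ is at most $2y\|g_n\|_1$. The set where $s\notin U_n$, or $T_ys\notin U_n$, or $T_ys$ leaves $J_i$, has measure at most $3(1-|U_n|)+yR_n|\pi_n|$. This proves \eqref{eq:advance}.

\emph{Step 4: the terms with $m\ne0$.}
Fix $\eps>0$. Taking powers and conjugates of the bounded polynomials in Lemma~\ref{lem:phase}, we find $P_n$ with
\[
\|P_n\|_A\le K,\qquad|P_n|\le2^{|m|},\qquad\|u_n^m-P_n\|_1\le\eps.
\]
For $L\ge1$ and $1$-periodic $g$, define
\[
Sg(s)=\frac1L\int_0^Lg(T_ys)\,\e(-my)\,dy.
\]
This operator has norm at most $1$ on $L^\infty$ and, for large $n$, at most $2$ on $L^1$. By \eqref{eq:advance}, $\|Su_n^m-u_n^m\|_1\to0$. Thus $u_n^m-SP_n$ is bounded by $1+2^{|m|}$, and its $L^1$ norm is at most $2\eps+o(1)$. By uniform integrability of $(f_n)$,
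\begin{equation}\label{eq:ui}
\limsup_n\int_0^1f_n|u_n^m-SP_n|\le\varphi(\eps),
\end{equation}
where $\varphi$ does not depend on $K$ or $L$, and $\varphi(\eps)\to0$ as $\eps\to0$.

On each $J_i$, the operator $S$ multiplies $\e(js)$ by a constant of modulus at most $1\wedge(L|j\ell_n-m|)^{-1}$. Let $0<\eta\le1/4$. The intervals on which $|j\ell_n-m|>\eta$ contribute at most $C/(L\eta)$ to $\int_0^tf_n\,S[\e(j\,\cdot)]$.

On the other intervals, $h^*=m/j$ is positive and $|h^*-\ell_n|\le2\eta\ell_n$. Replacing $f_n(s)$ by $F(s,h^*)$ there costs at most $\|\Gamma_{\ell_n,2\eta}\|_1$ in total. Since $\e(js)=\e(ms/h^*)$, Lemma~\ref{lem:harmonics} bounds what remains by $R_n\Omega(2|\pi_n|)$.

These bounds are uniform in $j$. Together with \eqref{eq:ui}, they give
\[
\limsup_n\Bigl|\int_0^tf_nu_n^m\Bigr|\le\varphi(\eps)+CK\Bigl(\frac1{L\eta}+\eta^\sigma\Bigr).
\]
Let $L\to\infty$, then $\eta\to0$, then $\eps\to0$.
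\end{proof}

\section{Construction of $p$-rough paths}\label{sec:construction}

\subsection{H\"older paths with a prescribed energy profile}
Sums of random pulses are a classical source of self-similar processes \cite{CGM,SS}. We use pulses with two peaks, and thin them by Mat\'ern's hard-core rule \cite{Matern} to obtain a deterministic H\"older bound. The correlation between the signs of the two peaks then acts linearly on the mean $p$-energy, whatever the value of $p$.

\begin{proposition}\label{prop:pulses}
For each $0<\beta\le1/6$ there are $b>0$ and a probability measure $\kappa$ on
\[
K_\beta=[-2\beta,2\beta]\times[1-3\beta,1+3\beta]
\]
with the following property. Let $c:\R\times(0,\infty)\to[-1,1]$ be Borel, and put
\[
\bar c(s,h)=\int c(s+hv,hw)\,\kappa(dv,dw).
\]
Let $\lambda_j$ be partitions with mesh at most $2^{-j}$. Then there is $x\in C^{1/p}$ such that
\begin{equation}\label{eq:real1}
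\V^p_{\lambda_j}(x)=1+b\sum_{[s,s+h]\in\lambda_j}h\,\bar c(s,h)+o(1)\qquad(j\to\infty),
\end{equation}
and, as $\ell\to0$, uniformly over $a\ge0$ and $N$ with $a+N\ell\le1$,
\begin{equation}\label{eq:real2}
\sum_{i<N}|x(a+(i+1)\ell)-x(a+i\ell)|^p=N\ell+b\ell\sum_{i<N}\bar c(a+i\ell,\ell)+o(1).
\end{equation}
\end{proposition}

\begin{proof}
\emph{The process.}
Let $\mathcal P$ be a Poisson process on $\R\times(0,\infty)$ with intensity $dv\,dw/w^2$. Call $(v,w)$ and $(v',w')$ neighbours if $1/2\le w/w'\le2$ and $|v-v'|\le2(w+w')$. The set of neighbours of a point has finite intensity. Retain the points of $\mathcal P$ that have no other point of $\mathcal P$ as a neighbour. The law of the retained set is invariant under the maps $(v,w)\mapsto(s+hv,hw)$.

Independently for each point $\zeta=(v,w)$, choose a fair sign $\xi_\zeta$. Put $\xi'_\zeta=-\xi_\zeta$ with probability $(1+c(\zeta))/2$, and $\xi'_\zeta=\xi_\zeta$ otherwise. Define
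\[
Y_\zeta(t)=w^{1/p}\Bigl[\xi_\zeta\Lambda\Bigl(\frac{t-v}{\beta w}\Bigr)+\xi'_\zeta\Lambda\Bigl(\frac{t-v-w}{\beta w}\Bigr)\Bigr],\qquad
X(t)=\sum_{\zeta\text{ retained}}\bigl(Y_\zeta(t)-Y_\zeta(0)\bigr).
\]
For each $j\in\Z$, the retained pulses with $w\in(2^{-j-1},2^{-j}]$ have disjoint supports. Their sum is bounded by $C2^{-j/p}$ and has Lipschitz constant at most $C2^{j(1-1/p)}$. Summing over $j$ shows that $X$, and every subsum of $X$, has $1/p$-H\"older seminorm at most $C=C(p,\beta)$. It also shows that the pulses with $w>r$ sum to a function with Lipschitz constant at most $Cr^{1/p-1}$.

\emph{The mean energy.}
Write
\[
X(s+h)-X(s)=\sum_\zeta(\xi_\zeta A_\zeta+\xi'_\zeta B_\zeta),
\]
where $A_\zeta$ and $B_\zeta$ are the increments of the two unsigned peaks. Both are nonzero exactly when $\zeta$ belongs to
\[
D(s,h)=\{(v,w):|s-v|<\beta w,\ |s+h-v-w|<\beta w\},
\]
and then $A_\zeta<0<B_\zeta$. We have $D(0,1)\subset K_\beta$. Any two points of $D(s,h)$ are neighbours, so $D(s,h)$ contains at most one retained point. It contains one with positive probability.

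Condition on $\mathcal P$. The terms with $\zeta\notin D(s,h)$ have a symmetric sum $Z$ whose law does not depend on $c$. The function $\Psi(y)=\E[|y+Z|^p\mid\mathcal P]$ is even and strictly convex. If there is a retained point $\zeta\in D(s,h)$, the conditional mean of $|X(s+h)-X(s)|^p$ is
\[
\frac{1+c(\zeta)}2\,\Psi(|A_\zeta|+|B_\zeta|)+\frac{1-c(\zeta)}2\,\Psi(|A_\zeta|-|B_\zeta|).
\]
This is its value for $c=0$ plus $c(\zeta)\Delta$, where $\Delta>0$ is a function of $\mathcal P$ alone. If there is no such point, the conditional mean does not depend on $c$, and we put $\Delta=0$.

For $(s,h)=(0,1)$, let $\alpha>0$ be the mean when $c=0$. Define $b$ and $\kappa$ by $\alpha b\,\kappa(\cdot)=\E[\Delta\one_{\{\zeta\in\,\cdot\,\}}]$. Affine invariance then gives the exact formula
\begin{equation}\label{eq:mean}
\E|X(s+h)-X(s)|^p=\alpha h\bigl(1+b\,\bar c(s,h)\bigr).
\end{equation}

\emph{Concentration.}
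Take any finite family of non-overlapping intervals in $[0,1]$ of lengths at most $\rho\le1$. Let $\Sigma$ be the sum of the $p$-th powers of the absolute increments of $X$ over them. Put $r=\sqrt\rho$. Deleting the pulses with $w>r$ changes the increment over an interval $I$ by at most $C|I|^{1/p}r^{1-1/p}$. It therefore changes $\Sigma$ by at most $Cr^{1-1/p}$.

After this deletion, the increment over $I$ depends only on the marked Poisson points whose coordinate $v$ is within $8r$ of $I$. Group the intervals according to the cell of $20r\Z$ that contains their left endpoint. There are $O(1/r)$ groups, and each contributes at most $Cr$. The even groups are independent, as are the odd groups. Hoeffding's inequality gives, for each $\eps>0$ and all $\rho\le\rho_0(\eps)$,
\begin{equation}\label{eq:hoeffding}
\mathbb P(|\Sigma-\E\Sigma|>\eps)\le4\exp(-\eps^2\rho^{-1/2}/C).
\end{equation}
By the Borel--Cantelli lemma and \eqref{eq:mean}, $x=\alpha^{-1/p}X$ satisfies \eqref{eq:real1} almost surely.

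For \eqref{eq:real2} we use a net, as in \cite[Section~6]{Cont}. If $\ell\in\D_k$, round $a$ and $\ell$ down to multiples of $2^{-3k}$. Each of the $O(2^k)$ grid points moves by $O(2^{-2k})$. By the H\"older bound, $\Sigma$ and $\E\Sigma$ change by $O(2^{-k/p})$. There are $O(2^{6k})$ rounded triples $(a,\ell,N)$, so the union bound from \eqref{eq:hoeffding} is summable in $k$. Hence \eqref{eq:real2} also holds almost surely.
\end{proof}

If the last sum in \eqref{eq:real2}, multiplied by $\ell$, tends to zero uniformly, then $x$ is $p$-rough with $[x]^p(t)=t$. Indeed, the two incomplete cells of a stopped sum contribute $O(\ell)$. Taking $c=0$ shows in particular that $\Rp\cap C^{1/p}$ is nonempty for every $p>1$. The example in \cite[Theorem~6.11]{Cont} covers $p=2$.

\subsection{Necessity of almost periodicity}
Consider the following hypothesis on $\pi$:
\begin{equation}
\V^p_{\pi_n}(x)\text{ converges for every }x\in\Rp\cap C^{1/p}\text{ with }[x]^p(t)\equiv t.\tag{H}
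\end{equation}
For $\chi\in L^1(\R)$ and Borel functions $\psi_n:\R^2\to\mathbb C$ with $|\psi_n|\le1$, put
\[
c_n(s,h)=\int_\R\int_0^1\chi(r)\,\psi_n(s+hr,\log h+y)\,dy\,dr,\qquad
\mathcal T_n=\sum_{[s,s+h]\in\pi_n}h\,c_n(s,h).
\]
Write $\hat\chi(\xi)=\int\chi(r)\e(-\xi r)\,dr$. In the next lemma, $J$ ranges over intervals of length at most $1$.

\begin{lemma}\label{lem:test}
Assume \textup{(H)}, and let $\chi$ have compact support. Then $\mathcal T_n\to0$ in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\hat\chi$ vanishes on $\Z\setminus\{0\}$, and $\sup_{y,J}|\int_J\psi_n(s,y)\,ds|\to0$;
\item $\sup_{y,J,\xi}|\int_J\psi_n(s,y)\e(\xi s)\,ds|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: choice of the kernel.}
Since $|\mathcal T_n|\le\|\chi\|_1$, we may approximate $\chi$ in $L^1$. Fix $\phi$ with $\hat\phi\in C_c^\infty$ equal to $1$ near $0$, and let $\phi_L=L^{-1}\phi(\cdot/L)$. Convolving with $\phi_L$ for small $L$, we may assume that $\chi$ is a Schwartz function and that $\hat\chi$ has compact support.

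In case (a), we can also make $\hat\chi$ vanish \emph{near} each nonzero integer, by a classical device of spectral synthesis. For each of the finitely many integers $m\neq0$ in the support of $\hat\chi$, subtract $\chi*(\e(m\,\cdot)\phi_L)$ with $L$ large. The $L^1$ norm of this function is $\|(\e(-m\,\cdot)\chi)*\phi_L\|_1$, which tends to zero as $L\to\infty$ because $\hat\chi(m)=0$. Finally, normalize so that $\|\chi\|_1\le1$.

Fix $\eps>0$. A change of variables gives
\[
|c_n(s+hv,hw)-c_n(s,h)|\le\bigl\|w^{-1}\chi((\cdot-v)/w)-\chi\bigr\|_1+2|\log w|.
\]
Choose $\beta$ so small that the right side is at most $\eps$ on $K_\beta$. Then $|\bar c_n-c_n|\le\eps$. In case (a), choose it also so that $\hat\chi(\rho m)=0$ whenever $m\in\Z\setminus\{0\}$ and $|\rho-1|\le3\beta$.

\emph{Step 2: uniform grids do not detect $c_n$.}
Let $\nu_n$ be the supremum of $|\ell\sum_{i<N}c_n(a+i\ell,h)|$ over
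\[
a\in\R,\qquad h\le2|\pi_n|,\qquad|h/\ell-1|\le3\beta,\qquad N\ell\le1.
\]
We claim that $\nu_n\to0$. With $\rho=h/\ell$ and $\chi_\rho=\rho^{-1}\chi(\cdot/\rho)$,
\[
\ell\sum_{i<N}c_n(a+i\ell,h)=\ell\int_0^1\int_\R\psi_n(a+\ell r,\log h+y)\sum_{0\le i<N}\chi_\rho(r-i)\,dr\,dy.
\]
By rapid decay and Poisson summation, the inner sum differs from $\one_{[0,N]}(r)\sum_m\hat\chi(\rho m)\e(mr)$ by $O(1)$ in $L^1(dr)$. So the expression equals
\[
\sum_m\hat\chi(\rho m)\int_0^1\int_a^{a+N\ell}\psi_n(s,\log h+y)\,\e\Bigl(\frac{m(s-a)}\ell\Bigr)ds\,dy+O(|\pi_n|).
\]
The sum has a bounded number of nonzero terms, and in case (a) only $m=0$ remains. This proves the claim.

\emph{Step 3: building a path.}
Suppose that $|\sum_{[s,s+h]\in\pi_n}h\operatorname{Re}\bar c_n(s,h)|\ge\eps$ for infinitely many $n$. Among these, choose $n_1<n_2<\cdots$ such that $|\pi_{n_j}|\le2^{-j}$ and the bands
\[
B_j=[\tfrac12\min h_{n_j},\,2|\pi_{n_j}|]
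\]
are disjoint. Define $c(s,h)=\operatorname{Re}c_{n_j}(s,h)$ if $h\in B_j$ with $j$ even, and $c(s,h)=0$ otherwise. Let $x$ be given by Proposition~\ref{prop:pulses} with $\lambda_j=\pi_{n_j}$. We have
\[
\ell\sum_{i<N}\bar c(a+i\ell,\ell)=\int\ell\sum_{i<N}c(a+\ell v+i\ell,\ell w)\,\kappa(dv,dw).
\]
The integrand is zero, or is at most $\nu_{n_j}$ in modulus, where $\ell w\in B_j$. It therefore tends to zero uniformly as $\ell\to0$. So $x$ is $p$-rough and $[x]^p(t)=t$.

On the cells of $\pi_{n_j}$, the function $\bar c$ equals $\operatorname{Re}\bar c_{n_j}$ for even $j$ and $0$ for odd $j$. By \eqref{eq:real1}, $\V^p_{\pi_{n_j}}(x)\to1$ along odd $j$, whereas $|\V^p_{\pi_{n_j}}(x)-1|\ge b\eps-o(1)$ along even $j$. This contradicts (H).

The same argument applies to imaginary parts. Hence $\limsup_n|\mathcal T_n|\le3\eps$, and $\eps$ was arbitrary.
\end{proof}

\begin{proposition}\label{prop:necessity}
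Hypothesis \textup{(H)} implies \textup{(M)} and \textup{(P)}.
\end{proposition}

\begin{proof}
Let $\tau_n\to0$. Put
\[
E_n(s,y)=\one_{\{0\le y-\log h_n(s)\le1\}},\qquad\psi_n(s,y)=E_n(s,y)-E_n(s+\tau_n,y),
\]
and take $\chi=\one_{[0,1]}$. Since $|\int_J\psi_n(s,y)\,ds|\le|\tau_n|$, case (a) of Lemma~\ref{lem:test} applies. Here
\[
\mathcal T_n=\int_0^1\int_0^1\psi_n(s,\log h_n(s)+y)\,dy\,ds=D_n(\tau_n),
\]
so (M) holds.

Next let $b_n$ be $1$-periodic, with $|b_n|\le1$ and $\sup_j|\hat b_n(j)|\to0$. By Parseval's identity, $\|\hat b_n\|_{\ell^3}\to0$. By H\"older's inequality,
\[
\Bigl|\int_J\overline{b_n(s)}\,\e(\xi s)\,ds\Bigr|\le\sum_j|\hat b_n(j)|\Bigl(1\wedge\frac1{|\xi-j|}\Bigr)\le C\|\hat b_n\|_{\ell^3}.
\]
Case (b) thus applies to $\psi_n(s,y)=\overline{b_n(s)}$ and $\chi(r)=\e(r)\one_{[0,1]}(r)$. Now $\mathcal T_n=\int_0^1u_n\overline{b_n}$, and Lemma~\ref{lem:phase} gives (P).
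\end{proof}

\subsection{Necessity of the scale condition}
We now add to a $p$-rough path a perturbation that uniform grids do not detect. Put
\[
\|z\|_U=\sup_{\ell,a,t}\V^p_{\Pi(\ell,a)}(z;t)^{1/p}.
\]
For Lipschitz $z$ and any partition $\lambda$, Jensen's inequality gives
\begin{equation}\label{eq:lip}
\V^p_\lambda(z;t)\le|\lambda|^{p-1}\int_0^1|z'|^p.
\end{equation}

\begin{lemma}\label{lem:glue}
Let $z_n$ be Lipschitz functions, defined for infinitely many $n$, with $\|z_n\|_\infty+\|z_n\|_U\to0$. Let $x_0\in\Rp$. For every sufficiently sparse subsequence $(n_i)$, the series $z=\sum_iz_{n_i}$ converges uniformly, and $x_0\pm z$ are $p$-rough with intrinsic variation $[x_0]^p$. For at least one choice of sign,
\[
\limsup_n\V^p_{\pi_n}(x_0\pm z)\ge\limsup_i\V^p_{\pi_{n_i}}(z_{n_i}).
\]
\end{lemma}

\begin{proof}
Using \eqref{eq:lip}, choose $n_i$ inductively so that
\[
\|z_{n_i}\|_U\le2^{-i},\qquad\|z_{n_i}\|_\infty\max_{k<i}N_{n_k}\le2^{-i},\qquad\V^p_{\pi_{n_i}}\Bigl(\sum_{k<i}z_{n_k}\Bigr)\le2^{-i}.
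\]
The first bound, applied to the tails of the series, and \eqref{eq:lip}, applied to its partial sums, show that $\sup_{a,t}\V^p_{\Pi(\ell,a)}(z;t)\to0$ as $\ell\to0$. The assertion on $p$-roughness follows by Minkowski's inequality. The other two bounds give $\V^p_{\pi_{n_i}}(z-z_{n_i})\to0$. To conclude, apply Minkowski's inequality to $2z=(x_0+z)-(x_0-z)$.
\end{proof}

\begin{proposition}\label{prop:scale}
Let $p<q<\infty$. If \textup{(S$_q$)} fails, some $x\in\Rp\cap\B_q$ is not invariant along $\pi$.
\end{proposition}

\begin{proof}
For each fixed $n$, the sum in (S$_q$) tends to zero with $\eta$. So there are $c_0>0$ and, along a subsequence, numbers $\eta_n\to0$ with
\[
|\pi_n|\le\eta_n/2,\qquad\sum_j(\eta_n\wedge m_{n,j})^\gamma\ge2c_0.
\]
Fix such an $n$. For each $j$ with $m_{n,j}>0$, select a family $\mathcal F_j$ of cells with lengths in $\D_j$, whose total length $l_j$ lies in $[\frac12(\eta_n\wedge m_{n,j}),\eta_n]$. Then $2^jl_j\le\#\mathcal F_j\le2^{j+1}l_j$ and $l_j>2^{-j-1}$.

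Let $t_I$ be the right endpoint of the cell $I$. Given signs $\xi_I$, put
\[
y_j(t)=2^{-j/p}l_j^{-1/q}\sum_{I\in\mathcal F_j}\xi_I\Lambda\bigl(2^{j+1}(t-t_I)\bigr),\qquad z_n=\sum_jy_j.
\]
The tent attached to $I$ vanishes at the left endpoint of $I$. For independent fair signs, Jensen's inequality conditional on $\xi_I$ gives
\[
\E\V^p_{\pi_n}(z_n)\ge\sum_j\#\mathcal F_j\,2^{-j}l_j^{-p/q}\ge\sum_jl_j^\gamma\ge c_0.
\]
Fix signs for which $\V^p_{\pi_n}(z_n)\ge c_0$.

At most two tents of $y_j$ overlap at any point. Hence
\begin{equation}\label{eq:layers}
\|y_j\|_q\le C2^{-j/p},\qquad\|y_j'\|_q\le C2^{j(1-1/p)},\qquad\|y_j\|_\infty\le C2^{-j\sigma}.
\end{equation}
In particular $\|z_n\|_\infty\to0$.

If $\ell\le2^{-j}$, then \eqref{eq:lip} gives $\V^p_{\Pi(\ell,a)}(y_j;t)\le Cl_j^\gamma(2^j\ell)^{p-1}$. If $\ell>2^{-j}$, then $y_j$ is nonzero at no more than $C\min\{2^jl_j,1/\ell\}$ of the points in the stopped sum. In that case
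\[
\V^p_{\Pi(\ell,a)}(y_j;t)\le C\min\{l_j^\gamma,\,l_j^{\gamma-1}(2^j\ell)^{-1}\}\le C\min\{l_j^\gamma,\,(2^j\ell)^{-\gamma}\},
\]
where we used $\min\{A,B\}\le A^{1-\gamma}B^\gamma$. Therefore
\[
\|z_n\|_U\le C\sup_\ell\sum_j\min\{\eta_n^\gamma,(2^j\ell)^{p-1},(2^j\ell)^{-\gamma}\}^{1/p}\le C\eta_n^{\gamma/p}\log(2/\eta_n)\longrightarrow0.
\]

By Proposition~\ref{prop:pulses} and scaling, there is $x_0\in\Rp\cap C^{1/p}$ with $[x_0]^p(1)<c_0$. Apply Lemma~\ref{lem:glue} along a subsequence so sparse that different $z_{n_i}$ use disjoint sets of scales $j$. By \eqref{eq:layers},
\[
\|z(\cdot+h)-z\|_{L^q(0,1-h)}\le C\sum_j\min\{2^{-j/p},h2^{j(1-1/p)}\}\le Ch^{1/p}.
\]
So $x_0\pm z\in\Rp\cap\B_q$, and one of these two paths is not invariant along $\pi$.
\end{proof}

\section{Sharp criteria for partition invariance}\label{sec:criteria}

\subsection{Characterization of the partition sequences}

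\begin{theorem}[Characterization of partition invariance]\label{thm:main}
Let $1<p<q\le\infty$, and let $\pi$ be any partition sequence with vanishing mesh. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $p$-rough $x\in B^{1/p}_{q,\infty}$, the $p$-th variation $[x]^p_\pi$ exists and equals $[x]^p$.
\item The sequence $\pi$ satisfies \textup{(M)}, \textup{(P)} and \textup{(S$_q$)}.
\end{enumerate}
In particular, if $q=\infty$ or $\pi$ is balanced, then \textup{(i)} holds exactly when $\pi$ is almost periodic. If $\pi$ is not almost periodic, there is a $p$-rough $x\in C^{1/p}$ with $[x]^p(t)=t$ for which $\V^p_{\pi_n}(x)$ has no limit.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:sufficiency} gives (ii)$\Rightarrow$(i). Since $C^{1/p}\subset\B_q$, statement (i) implies (H). Propositions~\ref{prop:necessity} and~\ref{prop:scale} then give (ii). The last assertion is the contrapositive of Proposition~\ref{prop:necessity}.
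\end{proof}

\subsection{Perturbations of uniform grids for a given path}
Let $\hat\pi_n=\Pi(\ell_n,a_n)$, with points $\hat t^n_0<\dots<\hat t^n_{N_n}$ and $\ell_n\to0$. A \emph{$\delta_n$-perturbation} of $\hat\pi$ is a sequence of partitions with the same numbers of points and with $|t^n_k-\hat t^n_k|\le\delta_n$. Put
\[
W^n_k=[\hat t^n_k-\delta_n,\hat t^n_k+\delta_n],\qquad O_n=\sum_{k=1}^{N_n-1}\osc(x;W^n_k)^p.
\]

\begin{theorem}[Exact tolerance of a $p$-rough path]\label{thm:tolerance}
Let $x\in\Rp$ and $0<\delta_n<\ell_n/2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The path $x$ is invariant along every $\delta_n$-perturbation of $\hat\pi$ if and only if $O_n\to0$.
\item If $x\in\B_q$ for some $q>p$, then $O_n\le C(\delta_n/\ell_n)^{1-p/q}$. Thus $\delta_n=o(\ell_n)$ suffices.
\item If $\delta_n/\ell_n\not\to0$, then $O_n\not\to0$ for some choice of the phases $a_n$.
\end{enumerate}
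\end{theorem}

Since $O_n\le2^pN_n\omega_x(\delta_n)^p$, and the proof of sufficiency does not use $\delta_n<\ell_n/2$, part (i) contains \cite[Theorem~5.5]{Cont}.

\begin{proof}
(i) We have $|x(t^n_k\wedge t)-x(\hat t^n_k\wedge t)|\le\osc(x;W^n_k)$. By Minkowski's inequality, the $p$-th roots of the stopped sums along $\pi_n$ and $\hat\pi_n$ differ by at most $2O_n^{1/p}$. This proves sufficiency.

For necessity, consider the indices $2\le k\le N_n-2$. Their windows are disjoint and lie in $(\hat t^n_1,\hat t^n_{N_n-1})$. Write $x(W^n_k)=[y_k-o_k/2,\,y_k+o_k/2]$. For each $\iota\in\{-1,0,1\}$, move $\hat t^n_k$ to a point of $W^n_k$ where $x$ equals $y_k+\iota(-1)^ko_k/2$. Leave the other points fixed.

This defines three $\delta_n$-perturbations. Their vectors of increments $\mathbf v_n^\iota$ satisfy
\[
\mathbf v_n^0=\tfrac12(\mathbf v_n^1+\mathbf v_n^{-1}),\qquad\|\mathbf v_n^1-\mathbf v_n^{-1}\|_{\ell^p}^p\ge\sum_{k=2}^{N_n-2}o_k^p.
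\]
If $x$ is invariant along all three, their $\ell^p$ norms have the same positive limit. Uniform convexity of $\ell^p$ \cite{Clarkson} then forces $\|\mathbf v_n^1-\mathbf v_n^{-1}\|_{\ell^p}\to0$. The two omitted windows contribute $o(1)$, so $O_n\to0$.

(ii) H\"older's inequality and Lemma~\ref{lem:osc} give $O_n\le CN_n^\gamma\delta_n^{p\sigma}$. Now use $p\sigma=\gamma$ and $N_n\le3/\ell_n$.

(iii) Along a subsequence, $\delta_n\ge\ell_n/M$ for some integer $M$. Every cell of $\Pi(\ell_n/M,0)$ except the first lies in the window centred at its left endpoint. That endpoint is an interior point of one of the grids $\Pi(\ell_n,i\ell_n/M)$, $0\le i<M$. For one of these phases, $O_n\ge([x]^p(1)-o(1))/M$.
\end{proof}

\subsection{The endpoint $q=p$}
Call a finite set \emph{generic} if no three of its points lie in a common lattice $a+\ell\Z$.

\begin{proposition}\label{prop:endpoint}
Suppose that the partitions $\pi_n$ contain arbitrarily large generic sets. Then for every $x_0\in\Rp$ there is $x\in\Rp$ with $[x]^p=[x_0]^p$ and $\limsup_n\V^p_{\pi_n}(x)=\infty$.
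\end{proposition}

\begin{proof}
Let $s_1<\dots<s_r$ be a generic set of interior points of $\pi_n$, where $r\to\infty$ along a subsequence. Take $0<w_1<\frac12\min h_n$. Given $w_i$, choose $w_{i+1}\le w_i/2$ so small that no lattice $a+\ell\Z$ with $w_i\le\ell\le1$ comes within $w_{i+1}$ of three of the $s_k$. This is possible by compactness of the set of parameters $(\ell,a)\in[w_i,1]\times[0,1]$. Put
\[
y=\sum_{i=1}^ry_i,\qquad y_i(t)=(-1)^i\Lambda\bigl((t-s_i)/w_i\bigr).
\]
Then $|y|\le1$ and $\V^p_{\pi_n}(y)\ge r$.

Fix a grid $\Pi(\ell,a)$ and a time $t$. If $w_i>\ell$, then \eqref{eq:lip} gives $\V^p_{\Pi(\ell,a)}(y_i;t)\le2(\ell/w_i)^{p-1}$. The $p$-th roots of these bounds have a bounded sum. Among the tents with $w_i\le\ell$, only the first and at most two others can be nonzero at a lattice point, and each is nonzero at no more than two lattice points. So the sum of these tents is nonzero at no more than seven points of the stopped sum. It follows that $\|y\|_U\le C$, with $C$ depending only on $p$.

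Now apply Lemma~\ref{lem:glue} to $z_n=r^{-1/(2p)}y$, for which $\V^p_{\pi_n}(z_n)\ge\sqrt r$.
\end{proof}

The interior points of any partition can be made generic by an arbitrarily small displacement. Hence no rate $\delta_n>0$, however fast, gives invariance for all $p$-rough paths. The assumption $q>p$ therefore cannot be dropped from Theorem~\ref{thm:main} or from Theorem~\ref{thm:tolerance}(ii).

\section{Examples and applications}\label{sec:examples}

\subsection{Examples of partition sequences}
By Lemma~\ref{lem:phase}(c), condition (P) is unchanged if $u_n$ is replaced by a function of modulus one whose $L^1$-distance from $u_n$ tends to zero.

\begin{example}[Modulated grids]\label{ex:modulated}
Let $\phi_n(s)=ns+R_n\sin(2\pi m_ns)$, where the $m_n$ are positive integers, $R_n\ge0$ and $R_nm_n=o(n)$. For large $n$, let $\pi_n=\phi_n^{-1}(\{0,\dots,n\})$. Since $\phi_n'/n\to1$ uniformly, we have $nh_n\to1$ and $u_n-\e(\phi_n)\to0$ uniformly. So (M) and (S$_q$) hold.

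Up to relabelling, the nonzero Fourier coefficients of $\e(\phi_n)$ are those of $\e(R_n\sin2\pi s)$. Their $\ell^1$ norms are bounded if $R_n$ is bounded. Their supremum tends to zero if $R_n\to\infty$, by van der Corput's lemma \cite[Chapter~VIII]{Stein}. Thus invariance holds for all $x\in\Rp\cap\B_q$ if and only if $\sup_nR_n<\infty$.

If $R_n=R>0$ and $m_n\to\infty$, then $u_n$ has a fixed amount of Fourier mass at two frequencies whose distance tends to infinity. In that case $\pi_n$ is not an $o(1/n)$-perturbation of any uniform grid, so \eqref{eq:cont} does not apply.
\end{example}

\begin{example}[Alternating lengths]
Let $\pi_n$ have $2n$ cells of alternating lengths $(1\pm\eta)/(2n)$, with $0<\eta<1$. Then $u_n(s)=u_1(ns)$, so (P) holds. Condition (M) fails for $\tau_n=1/(2n)$. Invariance therefore fails in $\Rp\cap C^{1/p}$, however small $\eta$ is.
\end{example}

\begin{example}[Dependence on $q$]
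Fix $0<\gamma_0<1$. Begin $\pi_n$ with $n$ intervals of length $n^{-1/\gamma_0}$, and split the $i$-th into $2^i$ equal cells. Divide the rest of $[0,1]$ into $n$ equal cells. The initial part has length tending to zero, so $\pi$ is almost periodic. It satisfies (S$_q$) exactly when $1-p/q>\gamma_0$. Hence the class of sequences in Theorem~\ref{thm:main} grows strictly with $q$.
\end{example}

\subsection{Changes of time}
Smooth changes of the space variable preserve $p$-roughness, apart from degeneracy \cite[Section~3]{Cont}. Smooth changes of time do not.

\begin{corollary}
Let $\phi$ be an increasing $C^2$ diffeomorphism of $[0,1]$ other than the identity. For every $p>1$ there is $x\in\Rp\cap C^{1/p}$ such that $x\circ\phi$ has no $p$-th variation along the grids $\{k/n:0\le k\le n\}$. In particular, $x\circ\phi\notin\Rp$.
\end{corollary}

\begin{proof}
Let $\pi_n=\{\phi(k/n):0\le k\le n\}$ and $g=\phi^{-1}$. Then $u_n-\e(ng)\to0$ uniformly. Choose an interval $J$ on which $|g''|$ is bounded below by a positive constant, and put $b_n=\one_J\e(ng)$. Van der Corput's lemma gives $\sup_j|\hat b_n(j)|=O(n^{-1/2})$, while $\int u_n\overline{b_n}\to|J|$. So (P) fails by Lemma~\ref{lem:phase}, and the last assertion of Theorem~\ref{thm:main} applies.
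\end{proof}

\subsection{Brownian and fractional Brownian motion}
Let $B^H$ be a standard fractional Brownian motion with $0<H<1$. Put $p=1/H$ and $c_p=\E|B^H_1|^p$. We use two known almost sure properties. The path $B^H$ is $p$-rough with $[B^H]^p(t)=c_pt$ \cite[Theorem~6.5]{Cont}, and it belongs to $B^H_{q,\infty}$ for every finite $q$ \cite{CKR}. Theorems~\ref{thm:main} and~\ref{thm:tolerance} then give the following.

\begin{corollary}
There is one event of probability one on which the following statements hold, including for partitions that depend on the path.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $[B^H]^p_\pi(t)=c_pt$ for every almost periodic sequence $\pi$ that satisfies \textup{(S$_q$)} for some finite $q>p$. This includes every balanced almost periodic sequence.
\item Let $\ell_n\to0$ and $0<\delta_n<\ell_n/2$. Then $[B^H]^p_\pi(t)=c_pt$ for all phases $a_n$ and all $\delta_n$-perturbations $\pi$ of $(\Pi(\ell_n,a_n))$ if and only if $\delta_n=o(\ell_n)$.
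\end{enumerate}
\end{corollary}

For comparison, \cite[Corollaries~6.3 and~6.6]{Cont} require $\delta_n(\log(1/\delta_n))^{p/2}=o(\ell_n)$. When $p$ is an even integer, the correction term in the change of variable formula \cite[Theorem~1.5]{CP} depends on $\pi$ only through $[x]^p_\pi$. The pathwise integrals of that formula therefore agree along all the sequences in (i).

\end{document}
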